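\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\title{\textbf{THE GENERALIZED JACOBIAN PROBLEM FOR COMPLEMENTS OF SMOOTH AMPLE CURVES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth ample curve of positive genus on a smooth complex projective surface $X$. We decide whether every \'etale endomorphism of $X\setminus C$ is proper, for all such pairs except the del Pezzo surfaces obtained by blowing up at least two torsion points of a plane cubic. Apart from the plane cubic itself, a non-proper \'etale endomorphism exists exactly when $C$ is a bisection of a conic bundle, passes through the nodes of the singular fibers, and has a normal bundle which is torsion modulo the base. For every del Pezzo surface with a smooth anticanonical curve, we show that an endomorphism of degree at least two forces the periods to be torsion, of explicitly bounded order. In the last section we work out the case of a quadric, where the criterion for a curve of bidegree $(2,2)$ is Poncelet's closure condition.
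\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Mi}, Miyanishi extended the Jacobian conjecture from affine space to other varieties $U$, by asking whether every \'etale endomorphism of $U$ is proper. If this is so, we say that $U$ has the \emph{Jacobian property}. Varieties of log general type have it by the work of Iitaka \cite{Ii}. Other classes of affine surfaces were studied in \cite{Mi}, \cite{GM} and \cite{Ao}, and Dubouloz and Palka showed in \cite{DP} that it can fail for $\mathbb{Q}$-homology planes. The problem is therefore to tell which varieties have it.

We study this problem for $U=X\setminus C$, where $C$ is a smooth ample curve on a smooth projective surface $X$. When $C$ is rational, the question contains the Jacobian conjecture for $\A^2$. Throughout the paper, a \emph{pair} $(X,C)$ will mean such a surface and curve with $C$ of genus at least one.

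Two kinds of pairs play a special role. A \emph{conic structure} on $(X,C)$ is a morphism $\pi:X\to B$ onto a smooth curve whose general fiber $F$ is $\PP^1$ and satisfies $C\cdot F=2$. We write $p:C\to B$ for the induced double cover. A \emph{del Pezzo pair} is a pair with $C\in|-K_X|$. Its degree is $C^2$, and its \emph{period homomorphism} is
\[
\rho:\Lambda=\{\gamma\in\Pic X\mid \gamma\cdot C=0\}\longrightarrow \Pic^0C,\qquad \gamma\longmapsto\gamma|_C .
\]
We call a del Pezzo pair \emph{exceptional} if $C^2\le 7$ and $\rho$ has finite image. Equivalently, $X$ is the blow-up of $\PP^2$ in at least two points of a smooth cubic, all of them torsion when a flex is the origin. So for each elliptic curve there are only countably many exceptional pairs. Our main result settles the problem for all other pairs.

\begin{theorem}\label{thm:main}
Let $(X,C)$ be a pair which is not exceptional. Then $X\setminus C$ has a non-proper \'etale endomorphism if and only if one of the following holds.
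\begin{enumerate}
\item[(a)] $X=\PP^2$ and $C$ is a cubic.
\item[(b)] There is a conic structure $\pi:X\to B$ such that $C$ contains every singular point of every fiber, and $\OO_C(nC)\in p^*\Pic B$ for some $n>0$.
\end{enumerate}
Condition (b) is sufficient for exceptional pairs as well.
\end{theorem}

For a del Pezzo pair the logarithmic Kodaira dimension is zero, so there is no canonical fibration for an endomorphism to preserve. We replace it by a comparison between the actions on $\Lambda$ and on $\Pic^0C$. This gives the following result, proved in \S\ref{sec:dp}.

\begin{theorem}\label{thm:dp}
Let $(X,C)$ be any del Pezzo pair. If $X\setminus C$ has a dominant endomorphism of degree $d\ge2$, then $N\rho=0$ for an integer $N$ with
\[
1\le N\le (2d)^{2(9-C^2)}.
\]
If $\rho$ has infinite image, then every dominant endomorphism of $X\setminus C$ is an automorphism.
\end{theorem}

Together, the two theorems give a criterion which covers the exceptional pairs too.

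\begin{corollary}\label{cor:pic}
Let $(X,C)$ be a pair other than $\PP^2$ with a cubic. If the restriction $\Pic X\to\Pic C$ is injective, then $X\setminus C$ has the Jacobian property.
\end{corollary}

No pair on $\PP^2$ or on a $\PP^1$-bundle is exceptional, so for these surfaces the answer is complete. On the quadric it reads as follows.

\begin{corollary}\label{cor:quadric}
Let $F_1,F_2$ be the rulings of $\PP^1\times\PP^1$, and let $C$ be a smooth curve with $C\cdot F_1=a$ and $C\cdot F_2=b$, where $2\le a\le b$. The complement of $C$ fails to have the Jacobian property if and only if $a=2$ and $(2F_2-bF_1)|_C$ is torsion. For $a=b=2$, this says that the product of the two covering involutions of $C$ has finite order.
\end{corollary}

The last condition is the one which governs Poncelet's porism, see \cite{GH}.

\begin{remark}
We do not decide the exceptional pairs in general. They cannot simply be included in Theorem \ref{thm:main}: Remark \ref{rem:exc} gives one which satisfies neither (a) nor (b) and has a non-proper \'etale endomorphism. Theorem \ref{thm:dp} bounds the degree of any such endomorphism from below in terms of the order of $\rho$.
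\end{remark}

\begin{remark}
The example in (a) is not new; to our knowledge it goes back to Miyanishi. The maps used for (b) are twisted forms, over a complete base, of the Chebyshev maps attached to the polynomial Pell equation. For Pell surfaces see \cite{Ko}; Chebyshev polynomials also underlie examples in \cite{DP}. Rational maps which multiply a two-form with poles on a smooth cubic by a constant were studied by Diller and Lin in \cite{DL}, without requiring regularity on the complement. The use of the Hodge index theorem in Lemma \ref{lem:norm} is standard in surface dynamics, see \cite{BFJ}.
\end{remark}

\textbf{Notations:} We work over $\mathbb{C}$. For a pair $(X,C)$ we always put $U=X\setminus C$. An ample curve is connected, so $C$ is irreducible. The degree of a dominant endomorphism is the degree of the corresponding extension of function fields.

\section{Preliminaries and review}

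\subsection{Basics on \'etale endomorphisms}

We recall two standard facts.

\begin{lemma}\label{lem:one}
An \'etale endomorphism of $U$ of degree one is an automorphism. In particular, a non-proper \'etale endomorphism has degree at least two.
\end{lemma}

\begin{proof}
It is an open immersion by Zariski's main theorem, and an injective endomorphism of a variety is surjective by \cite{Ax}.
\end{proof}

\begin{lemma}[{\cite[Ch.~11]{Ii}}]\label{lem:ring}
A dominant endomorphism $f$ of $U$ induces, by pullback of forms, an automorphism of the graded ring $\bigoplus_{m\ge0}H^0(X,m(K_X+C))$.
\end{lemma}

\begin{proof}
Logarithmic pluricanonical forms pull back to logarithmic pluricanonical forms. Since $f$ is dominant, $f^*$ is injective on each graded piece, and these pieces have finite dimension.
\end{proof}

\subsection{Adjunction}

We use the following classification of polarized surfaces. The cases $(\PP^2,\OO(1))$ and $(\PP^2,\OO(2))$ are omitted because $C$ is not rational.

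\begin{theorem}[\cite{Io}; {\cite[\S\S7.2--7.3]{BS}}]\label{thm:adj}
Every pair $(X,C)$ is of one of the following types.
\begin{enumerate}
\item[(I)] $X$ is a $\PP^1$-bundle over a curve $B$ and $C$ is a section.
\item[(II)] $(X,C)$ is a del Pezzo pair.
\item[(III)] There is a conic structure $\pi:X\to B$ with $K_X+C\sim\pi^*H$ for an ample divisor $H$ on $B$.
\item[(IV)] $K_X+C$ is nef and big.
\end{enumerate}
\end{theorem}

The two outer types are handled by well-known arguments.

\begin{proposition}\label{prop:easy}
If $(X,C)$ is of type (I) or (IV), then $U$ has the Jacobian property.
\end{proposition}

\begin{proof}
Let $f$ be an \'etale endomorphism. In type (IV), ratios of sections of $m(K_X+C)$ generate $\mathbb{C}(X)$. Hence $f$ has degree one by Lemma \ref{lem:ring}, and Lemma \ref{lem:one} applies.

In type (I), $\pi:U\to B$ is a locally trivial $\A^1$-bundle and $B\cong C$ is not rational. Thus $\pi\circ f$ is constant on fibers, and $\pi\circ f=\varphi\circ\pi$ for a morphism $\varphi:B\to B$. As $\pi\circ f$ is smooth, $\varphi$ is \'etale. An \'etale map $\A^1\to\A^1$ is an isomorphism, so the induced map $U\to U\times_{B,\varphi}B$ is \'etale and bijective. Therefore $f$ is a base change of the finite map $\varphi$.
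\end{proof}

\subsection{Fibers of a conic structure}\label{sec:fibers}

Let $\pi:X\to B$ be a conic structure. Since $C$ is ample and $C\cdot F=2$, a singular fiber consists of two $(-1)$-curves crossing at one point, and each has intersection number one with $C$. So there are four possibilities for the fiber $U_b$ of $U$ over $b\in B$.
\[
\begin{array}{l|l|l}
\text{fiber of }X & U_b & p\text{ over }b\\ \hline
\text{smooth, transverse to }C & \Gm & \text{unramified}\\
\text{smooth, tangent to }C & \A^1 & \text{ramified}\\
\text{singular, node on }C & \A^1\sqcup\A^1 & \text{ramified}\\
\text{singular, node not on }C & \{xy=0\}\subset\A^2 & \text{unramified}
\end{array}
\]
We call a fiber of the last kind a \emph{cross}. The first half of condition (b) says that there are no crosses.

\begin{lemma}\label{lem:ram}
The cover $p$ has a branch point. If $B=\PP^1$, it has at least four.
\end{lemma}

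\begin{proof}
If $p$ were \'etale, $X\times_BC$ would be a connected smooth surface, finite over $X$. The preimage of $C$ in it would be ample, hence connected, but it equals $C\times_BC=C\sqcup C$. The second claim follows from the Riemann--Hurwitz formula, since $C$ has positive genus.
\end{proof}

\section{The main theorem for conic structures}

\subsection{Surfaces of generators}

Fix a double cover $p:C\to B$ of smooth projective curves. For a line bundle $L$ on $C$, let $P(L)=\operatorname{Proj}\operatorname{Sym}(p_*L)$. Since $p_*L$ has rank two, we may regard a point of $P(L)$ over $b$ as a line $[v]$ in $H^0(p^{-1}(b),L)$, where $p^{-1}(b)$ is the scheme-theoretic fiber. The surjection $p^*p_*L\to L$ embeds $C$ in $P(L)$, sending $x$ to the line of sections which vanish at $x$, and $\OO(1)|_C=L$. Hence
\[
U(L):=P(L)\setminus C=\{(b,[v])\mid v\text{ generates }L|_{p^{-1}(b)}\}.
\]
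For $M\in\Pic B$ there is a canonical isomorphism
\begin{equation}\label{eq:twist}
U(L\otimes p^*M)\cong U(L).
\end{equation}

Let $\Sigma\subset C$ be a set of ramification points. The bundles $L$ and $L(-\Sigma)$ agree away from $\Sigma$. We let $U(L,\Sigma)$ be the result of gluing $U(L)$ and $U(L(-\Sigma))$ over $B\setminus p(\Sigma)$.

\begin{lemma}\label{lem:model}
Let $\pi:X\to B$ be a conic structure without crosses. Then $U\cong U(L,\Sigma)$ over $B$ for some $L$ and $\Sigma$. Moreover, $L$ is torsion in $\Pic C/p^*\Pic B$ if and only if $\OO_C(C)$ is.
\end{lemma}

\begin{proof}
Contract one component of each singular fiber, to get a $\PP^1$-bundle $\pi':X'\to B$. The curve $C$ maps isomorphically to a bisection $C'$. By the table in \S\ref{sec:fibers}, $X$ is the blow-up of $X'$ in a set $\Sigma\subset C'$ of ramification points.

Choose a relative $\OO(1)$ on $X'$ and put $L=\OO(1)|_{C'}$. The bundle $\OO(1)(-C')$ has degree $-1$ on fibers, so $\pi'_*\OO(1)\to p_*L$ is an isomorphism. Thus $(X',C')=(P(L),C)$.

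Near $x\in\Sigma$, choose analytic coordinates $\tau$ on $C$ and $t=\tau^2$ on $B$, and trivialize $L$. Near $x$, a point of $P(L)$ is $(t,[a+\tau])$. The curve $C'$ is $t=a^2$, and $x$ is the origin. The chart $a=tw$ of the blow-up contains the whole exceptional curve except its point on $C$. In this chart $C$ is given by $tw^2=1$, and
\[
a+\tau=\tau(1+w\tau).
\]
Since $\tau$ generates $L(-x)$, the same $(t,w)$, subject to $tw^2\neq1$, are coordinates on $U(L(-x))$ along its whole fiber over $t=0$. This proves $U\cong U(L,\Sigma)$.

Finally, $\OO_{X'}(C')$ differs from $\OO(2)$ by a pullback from $B$. So $\OO_C(C)\equiv L^{2}(-\Sigma)$ modulo $p^*\Pic B$, and $2\Sigma$ is a pullback.
\end{proof}

\subsection{Power maps}

For $k\ge1$, consider the morphism over $B$
\[
\mu_k:U(L)\longrightarrow U(L^{k}),\qquad [v]\longmapsto[v^{\otimes k}].
\]
Locally on $B$ the bundle $L$ is trivial. Both surfaces then become the smooth commutative group scheme $T=U(\OO_C)=(p_*\Gm)/\Gm$, and $\mu_k$ becomes multiplication by $k$. The fiber of $T$ is $\mathbb{G}_a$ at a branch point and $\Gm$ elsewhere. Hence $\mu_k$ is \'etale of degree $k$, and it is bijective on the fibers over branch points.

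\begin{proposition}\label{prop:suff}
If $(X,C)$ satisfies (b), then $U$ has non-proper \'etale endomorphisms of arbitrarily large degree.
\end{proposition}

\begin{proof}
Write $U=U(L,\Sigma)$ as in Lemma \ref{lem:model}, and let $n$ be the order of $L$ modulo $p^*\Pic B$. Take $k>1$ with $k\equiv1\pmod{2n}$. Since $k$ is odd,
\[
L(-\Sigma)^{k}=L^{k}(-\Sigma)\otimes p^*\OO_B\bigl(-\tfrac{k-1}{2}\,p(\Sigma)\bigr),
\]
and this identification is the identity of $L^k$ away from $\Sigma$. By \eqref{eq:twist}, the maps $\mu_k$ on $U(L)$ and on $U(L(-\Sigma))$ therefore glue to an \'etale morphism $U(L,\Sigma)\to U(L^k,\Sigma)$. As $L^{k-1}$ is a pullback, the target is isomorphic to $U(L,\Sigma)$.

We obtain an \'etale endomorphism of degree $k$. A point lying over a branch point has exactly one preimage, and such points exist by Lemma \ref{lem:ram}. All fibers of a proper \'etale map have the same cardinality, so this map is not proper.
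\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm:conic}
Let $(X,C)$ be of type (III). If $U$ has an \'etale endomorphism of degree at least two, then (b) holds.
\end{theorem}

\begin{proof}
Let $f$ be such an endomorphism. Put $K=\mathbb{C}(B)$ and $K'=\mathbb{C}(C)$.

\medskip
\textbf{Step 1:} We may assume that $f$ is a morphism over $B$.

The ring of Lemma \ref{lem:ring} is $\bigoplus H^0(B,mH)$, whose Proj is $B$. Hence $\pi\circ f=\varphi\circ\pi$ for an automorphism $\varphi$ of $B$. Let $\Delta\subset B$ be the finite set of points with $U_b\not\cong\Gm$. For $b\in\Delta$ the fiber $U_b$ contains an affine line, which has no quasi-finite map to $\Gm$. So $\varphi$ permutes $\Delta$. The set $\Delta$ contains the branch points, so $2g(B)-2+|\Delta|>0$ by Lemma \ref{lem:ram}. Therefore $\varphi$ has finite order, and we replace $f$ by an iterate with $\varphi=\mathrm{id}$.

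\medskip
\textbf{Step 2:} There are no crosses.

The preimage of $C$ in $X\times_BC$ is the union of two sections $C_0$ and $C_\infty$. The generic fiber of $U\times_BC$ is $\operatorname{Spec}K'[z^{\pm1}]$, where $z$ has divisor $C_0-C_\infty$ on the generic fiber of $X\times_BC$. The base change $f'$ of $f$ pulls units back to units, so
\begin{equation}\label{eq:k}
f'^*z=cz^k,\qquad c\in K'^{\times},\quad |k|=\deg f\ge2 .
\end{equation}

Suppose that $U_b$ is a cross, and let $x\in C$ lie over $b$. As $p$ is unramified at $x$, the surface $X\times_BC$ is smooth along its fiber $G_1+G_2$ over $x$. Number the components so that $G_1$ meets $C_0$ and $G_2$ meets $C_\infty$, and let $\nu_i$ be the order of vanishing along $G_i$. Intersecting the divisor of $z$ with $G_1$ gives $1-\nu_1(z)+\nu_2(z)=0$. Also $\nu_1(c)=\nu_2(c)$. Thus \eqref{eq:k} yields
\[
\nu_1(f'^*z)-\nu_2(f'^*z)=k .
\]
On the other hand, $f'$ is \'etale and preserves the cross. It therefore fixes the node and permutes the two branches there. So it permutes $\nu_1$ and $\nu_2$, and the left side equals $\pm1$. This contradicts $|k|\ge2$.

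\medskip
\textbf{Step 3:} The normal bundle is torsion modulo $p^*\Pic B$.

By Step 2 and Lemma \ref{lem:model}, we may write $U=U(L,\Sigma)$. A rational section of $L$ identifies the generic fiber of $U$ with the one-dimensional torus $T_K$, and $T(K)=K'^\times/K^\times$. A morphism from a torus to itself is a homomorphism followed by a translation. Hence there is a nonzero rational section $m$ of $L^{1-k}$ such that, on the generic fiber,
\[
f([v])=[m\,v^{\otimes k}].
\]

Let $b$ be a point with two preimages $x$ and $x'$. Choose a rational section $v$ of $L$ which generates $L$ at both. Then $[v]$ is a section of $U\to B$ near $b$, and so is $f\circ[v]$. This means that $m\,v^{\otimes k}$, multiplied by some element of $K^\times$, generates $L$ at both points. Hence $\operatorname{ord}_xm=\operatorname{ord}_{x'}m$.

It follows that $\operatorname{div}(m)$ is the sum of a pullback from $B$ and a divisor supported on ramification points. So $L^{2(1-k)}\in p^*\Pic B$. Since $k\ne1$, Lemma \ref{lem:model} completes the proof.
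\end{proof}

\section{A general bound for del Pezzo pairs}\label{sec:dp}

\subsection{Basic setup}

Let $(X,C)$ be a del Pezzo pair, so that $C$ has genus one and $\Lambda$ is a negative definite lattice of rank $r=9-C^2$. Let $f$ be a dominant endomorphism of $U$ of degree $d$. The space $H^0(X,K_X+C)$ is spanned by a form $\Omega$ with no zeros on $U$. By Lemma \ref{lem:ring}, $f^*\Omega$ is a nonzero multiple of $\Omega$. Hence $f$ is automatically \'etale.

Choose a sequence of blow-ups $\sigma:Y\to X$, centered over a finite set $I\subset C$, such that $f$ extends to a morphism $h:Y\to X$. Let $\widetilde C\cong C$ be the strict transform of $C$. Since $f(U)\subset U$, we have $h^{-1}(C)\subset\sigma^{-1}(C)$. Some component of $h^{-1}(C)$ dominates $C$, and the $\sigma$-exceptional curves cannot do so because they are rational. Therefore $h$ restricts on $\widetilde C$ to a morphism $g:C\to C$ of some degree $\delta\ge1$, and
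\[
h^*C=e\widetilde C+Z,
\]
where $e\ge1$ and every component of $Z$ is contracted by both $\sigma$ and $h$. In particular $\sigma_*h^*C=eC$.

\begin{lemma}\label{lem:e}
We have $d=e\delta$ and $\delta\le e$. In particular, $e\ge2$ if $d\ge2$.
\end{lemma}

\begin{proof}
The first claim follows from $dC=h_*h^*C=e\delta C$. Since $h^*C$ is nef and $\sigma^*C-\widetilde C$ is effective,
\[
\delta\,C^2=\widetilde C\cdot h^*C\le\sigma^*C\cdot h^*C=e\,C^2 .\qedhere
\]
\end{proof}

\subsection{The main comparison}

Let $A=h_*\sigma^*$, an endomorphism of $\Pic X$. We will see that $A$ expands $\Lambda$ by a factor of at most $\sqrt{e\delta}$, while it acts on the periods through eigenvalues of modulus $e\sqrt\delta$. For $\gamma\in\Lambda_{\mathbb{R}}$ write $\|\gamma\|^2=-\gamma^2$.

\begin{lemma}\label{lem:norm}
The map $A$ preserves $\Lambda$, and $\|A\gamma\|\le\sqrt d\,\|\gamma\|$ for all $\gamma\in\Lambda_{\mathbb{R}}$.
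\end{lemma}

\begin{proof}
Put $\alpha=A\gamma$. Then
\[
\alpha\cdot C=\sigma^*\gamma\cdot h^*C=e\,\gamma\cdot C=0 .
\]
Thus $\alpha\in\Lambda_{\mathbb{R}}$, and both $\sigma^*\gamma$ and $h^*\alpha$ are orthogonal to $h^*C$. As $(h^*C)^2>0$, the intersection form is negative definite on this orthogonal complement. The Cauchy--Schwarz inequality gives
\[
\|\alpha\|^2=-\sigma^*\gamma\cdot h^*\alpha\le\|\gamma\|\cdot\sqrt d\,\|\alpha\| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:period}
For $\gamma\in\Lambda$ we have $\rho(A\gamma)=e\,g_*\rho(\gamma)$.
\end{lemma}

\begin{proof}
Let $\Gamma\ne C$ be a smooth very ample curve on $X$ which avoids $I$. We identify it with its preimage in $Y$. It is disjoint from $Z$. Its image under $h$ is a curve different from $C$, since $f$ is quasi-finite with values in $U$. The projection formula gives an equality of zero-cycles on $C$,
\[
(h_*\Gamma)|_C=h_*\bigl(\Gamma\cdot h^*C\bigr)=e\,g_*(\Gamma|_C).
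\]
Every class in $\Pic X$ is a difference of two such curves, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
Let $d\ge2$. If $r=0$ we take $N=1$, so assume $r>0$. Let $P\in\mathbb{Z}[x]$ be the characteristic polynomial of $A$ on $\Lambda$. By Lemma \ref{lem:norm}, its $r$ roots have modulus at most $\sqrt d$.

The map $g_*$ is an isogeny of degree $\delta$ of the elliptic curve $\Pic^0C$. It therefore satisfies $g_*^2-ag_*+\delta=0$ for an integer $a$ with $a^2\le4\delta$. So $eg_*$ is annihilated by
\[
Q(x)=x^2-eax+e^2\delta ,
\]
whose two roots have modulus $e\sqrt\delta$. By Lemma \ref{lem:e}, $\sqrt d<e\sqrt\delta\le d$. Hence $P$ and $Q$ have no common root, and their resultant $R$ satisfies
\[
0<|R|\le(2d)^{2r}.
\]

Write $R=Pu+Qv$ with $u,v\in\mathbb{Z}[x]$. We have $P(A)=0$ on $\Lambda$, and Lemma \ref{lem:period} gives $\rho\circ Q(A)=Q(eg_*)\circ\rho=0$. Therefore $R\rho=0$, and we take $N=|R|$.

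If $\rho$ has infinite image, it follows that $d=1$. Then $f$ is an automorphism by Lemma \ref{lem:one}.
\end{proof}

\section{Calculations for $\PP^2$ and $\PP^1\times\PP^1$}

\subsection{The plane cubic and the proof of Theorem \ref{thm:main}}

We recall the example in (a) for completeness.

\begin{proposition}\label{prop:cubic}
The complement of a smooth cubic $C\subset\PP^2$ has a non-proper \'etale endomorphism of degree three.
\end{proposition}

\begin{proof}
Let $G(x,y,z)=0$ be the equation of $C$. Let $S\subset\PP^3$ be the smooth cubic surface $w^3=G$, and let $C_S=\{w=0\}$, an anticanonical curve isomorphic to $C$. The projection $S\setminus C_S\to\PP^2\setminus C$ is finite \'etale of degree three.

Contracting six disjoint lines of $S$ maps $C_S$ isomorphically onto a plane cubic $C'$. Isomorphic smooth plane cubics are projectively equivalent. We obtain
\[
\PP^2\setminus C\;\cong\;\PP^2\setminus C'\;\hookrightarrow\;S\setminus C_S\;\longrightarrow\;\PP^2\setminus C ,
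\]
where the open immersion misses the six lines. If the composite were proper, the open immersion would be proper, and hence surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (a) and (b) are sufficient by Propositions \ref{prop:cubic} and \ref{prop:suff}. Conversely, let $f$ be a non-proper \'etale endomorphism. It has degree at least two by Lemma \ref{lem:one}, and the pair is of type (II) or (III) by Proposition \ref{prop:easy}. In type (III), Theorem \ref{thm:conic} gives (b).

In type (II), $\rho$ has finite image by Theorem \ref{thm:dp}. The pair is not exceptional, so $C^2\ge8$. If $C^2=9$ we are in case (a). If $C^2=8$, then $X$ is $\PP^1\times\PP^1$ or $\mathbb{F}_1$, and a ruling with fiber $F$ is a conic structure without singular fibers. The class $C-4F$ lies in $\Lambda$, so its restriction to $C$ is torsion. This is (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pic}]
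The pair is not exceptional, since otherwise a subgroup of finite index in $\Lambda\neq0$ would restrict trivially to $C$. If (b) held, with $\OO_C(nC)=p^*M$, then $\OO_X(nC)\otimes\pi^*M^{-1}$ would be trivial on $C$ and of degree $2n$ on the fibers, contradicting injectivity. So Theorem \ref{thm:main} applies, and neither (a) nor (b) holds.
\end{proof}

\begin{remark}\label{rem:exc}
Composing the maps of Proposition \ref{prop:cubic} in the other order gives an \'etale endomorphism of $S\setminus C_S$ of degree three which is not surjective, and so not proper. The pair $(S,C_S)$ is exceptional by Theorem \ref{thm:dp}. It does not satisfy (b), because a conic structure on a cubic surface has five singular fibers, while $p$ has only four branch points.
\end{remark}

\subsection{Curves on the quadric}

\begin{proof}[Proof of Corollary \ref{cor:quadric}]
The curve $C\sim bF_1+aF_2$ is ample, of genus $(a-1)(b-1)\ge1$, and the pair is not exceptional. The only fibrations of the quadric by rational curves are the two rulings. So a conic structure exists if and only if $a=2$, and it has no singular fibers.

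For the ruling $F_1$, condition (b) says that a positive multiple of $F_2|_C$ is a multiple of $F_1|_C$. Comparing degrees, this means that $(2F_2-bF_1)|_C$ is torsion. If $b=2$, the other ruling gives the same condition. In that case the two involutions are $x\mapsto F_i|_C-x$, and their product is translation by $(F_2-F_1)|_C$.
\end{proof}

We end with an explicit example in every genus $b-1\geq1$. Let $\Phi(s,t)$ and $\Psi(s,t)$ be forms of degree $b$ whose product is squarefree, and let $C$ be the smooth curve $\Phi u^2+\Psi v^2=0$ in $\PP^1_{(s:t)}\times\PP^1_{(u:v)}$. Put
\[
u'=u(\Phi u^2-3\Psi v^2),\qquad v'=v(3\Phi u^2-\Psi v^2).
\]
These satisfy
\[
\Phi u'^2+\Psi v'^2=(\Phi u^2+\Psi v^2)^3 ,
\]
so $(s:t\,;u:v)\mapsto(s:t\,;u':v')$ is an endomorphism of the complement of $C$. On a fiber with $\Phi\Psi\neq0$ it is the cube map of $\Gm$, in the coordinate $(u\sqrt{\Phi}+v\sqrt{-\Psi})/(u\sqrt{\Phi}-v\sqrt{-\Psi})$. On a fiber with $\Psi=0$ it is $v/u\mapsto3v/u$, and on a fiber with $\Phi=0$ it is $u/v\mapsto3u/v$. It is therefore \'etale of degree three, and not proper.

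\end{document}
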